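\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Modular categories of square-free dimension}
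\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

This paper classifies modular categories of square-free dimension, up to
finitely many exceptions. The dimension is allowed to be irrational.

Etingof, Nikshych and Ostrik \cite{ENO} showed that the prime factorization of
an integer dimension can force a fusion category to come from finite groups:
categories of Frobenius-Perron dimension $p^rq^s$ are solvable, and integral
categories of dimension $pqr$ are group-theoretical. In general the dimension
is an algebraic integer, and one can still ask what its factorization
determines. Groups cannot be the whole answer, because of quantum groups and
exotic subfactors. We treat the case in which every prime occurs at most once.

\begin{definition}
A modular category $\B$ over $\CC$ is {\em square-free} if its global dimension
$\dim(\B)$ divides a square-free rational integer in the ring of algebraic
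integers. It is {\em simple} if it is nontrivial and has no nontrivial proper
fusion subcategories.
\end{definition}

To state the answer, let $m$ be an odd square-free integer and $\zeta$ a
primitive $m$-th root of unity. The Weil representation $W_m$ of $\SL_2(\ZZ)$
has an orthonormal basis $\delta_x$, $x\in\ZZ/m$, with
\[
T\delta_x=\zeta^{x^2}\delta_x,\qquad
S\delta_x=g_m^{-1}\sum_y\zeta^{-2xy}\delta_y,\qquad g_m=\sum_x\zeta^{x^2}.
\]
Put $\delta_x^\pm=(\delta_x\pm\delta_{-x})/\sqrt2$ for $x\ne0$. Let $W_m^\pm$ be
the even and odd parts of $W_m$, and let $\mathbf 1$ be a unit vector spanning
the trivial representation.

\begin{definition}\label{types}
A modular category has {\em type} $A_m$, $D_m$ or $H_m$ if a linear lift of its
modular representation is isometric to the representation below, with the
simple objects going to the listed vectors up to sign.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{representation}&\text{simple objects}&\text{unit object}\\ \hline
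A_m&W_m^-&\delta_x^-&\delta_1^-\\
D_m&W_m^+\oplus\CC\mathbf 1&\delta_x^+,\ (\delta_0\pm\mathbf 1)/\sqrt2&\delta_1^+\\
H_m&W_m^+\oplus W_{m+4}^+&\delta_x^+,\ \delta_y'^{\,+},\ (\delta_0\pm\delta_0')/\sqrt2
&(\delta_0+\delta_0')/\sqrt2
\end{array}
\]
In the last row $m(m+4)$ is square-free, primes denote vectors of $W_{m+4}$,
and the two roots of unity are chosen separately.
\end{definition}

For a simple category of rank greater than $2$ the signs are fixed by the
nonnegativity of the fusion coefficients, so the type and the roots of unity
determine the modular data. Type $A_m$ is realized by the integer spin part of
$SU(2)$ at level $m-2$. Type $D_m$ is realized by the modularization of the
integer spin part at level $2m-2$. Type $H_m$ is the exotic datum that Evans
and Gannon \cite{EG} found in the centers of near-group categories; see also
\cite{GI}.

Our main result says that these three series are essentially everything.

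\begin{theorem}\label{main}
Every square-free modular category is a Deligne product of simple square-free
modular categories. With finitely many exceptions up to equivalence, a simple
square-free modular category is pointed of prime dimension or has type $A_m$,
$D_m$ or $H_m$ for some $m$.
\end{theorem}

Nothing is assumed about unitarity, the rank, the central charge, the Galois
action, or the number of primes. In particular, the exotic series $H_m$,
including the difference $4$, is forced by the factorization of the dimension.

The proof has two parts. In the first we attach to a simple square-free
category a connected binary code whose coordinates are primes. Certain weight
enumerators of this code are, up to explicit factors, dimensions of simple
objects, and so they must be units in a cyclotomic field. In the second part we
show that, with finitely many exceptions, only the even weight code and the
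repetition code satisfy these conditions. Deciding whether a sum of roots of
unity is a unit is difficult, since one very small conjugate can cancel all the
others. Here the bound $|\nu_2(X)|\le1$ on Frobenius-Schur indicators controls
the small conjugates.

The theorem has limits. We do not list the exceptions. We determine modular
data, and do not decide how many categories realize each datum. We also do not
answer the two questions posed at the end of \cite{ENO}.

The paper is organized as follows. Section~\ref{prelim} contains preliminaries.
In Section~\ref{local} we study a square-free category one prime at a time. In
Section~\ref{code} we construct the code, and in Section~\ref{standard} we
identify the categories attached to the two standard codes.
Section~\ref{estimates} contains the estimates for units, and
Section~\ref{proof} proves Theorem~\ref{main}. Applications, earlier work and
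open questions are discussed in Sections \ref{appl}--\ref{questions}.

\section{Preliminaries}\label{prelim}

We use the basic theory of braided fusion categories and M\"uger centralizers
\cite{DGNO,Mu}. Constants implied by $O$, $\ll$ and $\asymp$ are absolute
unless stated otherwise.

\subsection{Modular representations} (\cite{NS}, \cite[Theorem II]{DLN})

Let $\B$ be a modular category with dimensions $d_X$ and twists $\theta_X$. The
$d_X$ are real algebraic integers. The space $V=\Gr(\B)\ot\CC$ has an
orthonormal basis $e_X$ of simple objects, with unit $e_0$. Let
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A {\em lift} is a
representation $\rho$ of $\SL_2(\ZZ)$ on $V$ such that $t=\rho(T)$ is a scalar
multiple of the twist matrix and $s=\rho(S)$ is a fourth root of unity times
the unitary symmetric $S$-matrix. Lifts exist, and may be twisted by the twelve
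characters of $\SL_2(\ZZ)$.

Let $N$ be the order of $t$. Then $\rho$ factors through $\SL_2(\ZZ/N)$, and its
entries lie in $\QQ(\zeta_N)$. The automorphism $\sigma_a:\zeta_N\mapsto\zeta_N^a$
takes $\rho(g)$ to $\rho(g')$, where $g'$ is the conjugate of $g$ by
$\operatorname{diag}(a,1)$. The matrix $G_a=\rho(\operatorname{diag}(a^{-1},a))$
is a signed permutation, and
\[
\sigma_a(s)=sG_a,\qquad tG_a=G_at^{a^2}.
\]
Put $\check t=s^{-1}ts$. Then $\check t^{-1}=tst$, and more generally
\begin{equation}\label{bruhat}
\check t^{-c}=t^{1/c}\,\sigma_{1/c}(s)\,t^{1/c},\qquad c\in(\ZZ/N)^\times .
\end{equation}

By the Chinese remainder theorem, $\rho$ is a product of commuting
representations $\rho_p$, one for each prime $p$. We write $s_p,t_p,\check t_p$
for the factors of $s,t,\check t$. They satisfy the same identities, $s_p$ is
symmetric, and their entries lie in a cyclotomic field of $p$-power conductor.

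The characters of $\Gr(\B)$ are $\omega_X(Y)=s_{YX}/s_{0X}$. For $x\in V$ let
$\Lambda_x=\operatorname{diag}(\omega_X(x))$. Multiplication by $x$ has matrix
$M_x=s^{-1}\Lambda_xs$. In particular, each $\check t_p$ is a multiplication
operator. The element $r_X=\sum_Y\overline{\omega_X(Y)}e_Y$ satisfies
$\omega_Z(r_X)=\delta_{XZ}|s_{0X}|^{-2}$, so $s_{0X}^{-1}$ is an algebraic integer.

\subsection{Indicators} (\cite[Sections 2, 5, 6]{NS})

The formula of Ng and Schauenburg for generalized Frobenius-Schur indicators,
applied to the center $\B\boxtimes\B^{\rm rev}$, says the following.

\begin{theorem}\label{NS}
Let $X$ be an object and $k\ge1$. The $(Z,Y)$ entry of $st^kM_Xt^{-k}s^{-1}$ is
the trace of an operator on $\Hom(Z,X^{\ot k}\ot Y)$ whose $k$-th power is the
scalar $\theta_Y/\theta_Z$.
\end{theorem}

\begin{corollary}\label{theta}
If $N$ is odd and $\B$ has rank $r$, then
$|s_{0X}|^2\le\sqrt r\,|\sigma_2(s_{0X})|$ for all $X$, in every complex embedding.
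\end{corollary}

\begin{proof}
Take $k=2$ and $Y=Z=0$. By \eqref{bruhat}, for each simple $U$ the number
$\sum_X|\sigma_{1/2}(s_{0X})|^2s_{UX}/s_{0X}$ has absolute value at most $1$.
Since $s$ is unitary, $|\sigma_{1/2}(s_{0X})|^2\le\sqrt r\,|s_{0X}|$. The Galois
group permutes the $s_{0X}$ up to sign, and the claim follows.
\end{proof}

\subsection{Weil representations}\label{weil}

For odd square-free $m$ one has $W_m=\bigotimes_{p|m}W_p$ and $g_m=\prod_{p|m}g_p$,
where $g_p^2=(\frac{-1}{p})p$. In $W_p$ the element $-1$ sends $\delta_x$ to
$(\frac{-1}{p})\delta_{-x}$, and $\operatorname{diag}(a^{-1},a)$ multiplies $\delta_0$
by $(\frac ap)$. By the character table of $\SL_2(\FF_p)$, the only irreducible
representations in which all eigenvalues of $T$ have the form $\zeta^{x^2}$ are
the trivial one, $W_p^+$ and $W_p^-$.

\subsection{Binary codes} (\cite[Chapter 4]{Ox})\label{codes}

A {\em code} on a finite set $\pi$ is a subspace $\C\subset\FF_2^\pi$. Its
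{\em words} are regarded as subsets of $\pi$. Every word is a disjoint union of
minimal nonempty words, and the latter are the circuits of a matroid. We write
$\C(Z)$ for the subcode of words contained in $Z$. The code is {\em connected} if
there is no partition $\pi=\pi'\sqcup\pi''$ into nonempty sets with
$\C=\C(\pi')\oplus\C(\pi'')$. In a connected code any two coordinates lie in a
common minimal word. By a theorem of Lehman, for any coordinate $e$, every
minimal word of a connected code lies in the union of two minimal words
containing $e$.

\begin{lemma}\label{sunflower}
Fix $k$ and $n$. Let $\C$ be a connected code in which all minimal words
containing a coordinate $e$ have size at most $k$. If $|\pi|$ is large enough,
there are disjoint nonempty sets $L_0\ni e,L_1,\dots,L_n$, with $|L_0|\le k$,
such that the words contained in $\bigcup L_i$ are exactly the unions of an even
number of the $L_i$.
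\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $|\pi|\to\infty$. The number of minimal
words containing $e$ tends to infinity. By the sunflower lemma the sequence
contains arbitrarily large families of minimal words $L_0\cup L_i$, where
$e\in L_0$, the $L_i$ are disjoint, and all petals $L_1,L_2,\dots$ have the same
size $j\ge1$. Choose $j$ minimal with this property. Number the elements of each
petal. By Ramsey's theorem we may assume that
$\C(L_0\cup L_{i_1}\cup\dots\cup L_{i_l})$ is independent of
$0<i_1<\dots<i_l$ for $l\le2k$.

Suppose that a minimal word in $\bigcup L_i$ meets some petal in a nonempty
proper subset $J$. Write $J_i$ for the corresponding subset of $L_i$. The word
meets at most $2k$ petals, so we can move it to two positions that differ only
in the index of this petal. Adding the results shows that $J_1\cup J_i$ is a
word for all $i>1$. Hence $L_0\cup(L_1\setminus J_1)\cup J_i$ is a word. It
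contains a minimal word through $e$, which meets $J_i$ because $L_0\cup L_1$ is
minimal. As $i$ varies we get a sunflower with smaller petals.

So for a large family no word splits a petal. After adding suitable words
$L_0\cup L_i$, any word in $\bigcup L_i$ becomes a word inside $L_0$, hence
empty. This is the required property.
\end{proof}

\subsection{Algebraic integers}\label{heights}

We write $\EE$ for the average over the complex embeddings of a number field.
A totally positive algebraic integer $\alpha\ne1$ has $\EE\alpha\ge3/2$
\cite{Si}. If $z$ is a nonzero algebraic integer with all conjugates of absolute
value at most $M$, then $\EE\log|z|\ge0$ and $\EE\bigl|\log|z|\bigr|\le2\log M$.

Amoroso and Dvornicich \cite{AD} proved that a nonzero element of a cyclotomic
field is a root of unity or has Weil height at least $c_0=(\log5)/12$. So if
$z,z'$ are nonzero cyclotomic integers and $z/z'$ is not a root of unity, then
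\begin{equation}\label{AD}
\EE\log\max(|z|,|z'|)\ge c_0 .
\end{equation}

\section{Square-free categories at one prime}\label{local}

\begin{proposition}\label{product}
A square-free modular category is a Deligne product of simple square-free
modular categories.
\end{proposition}

\begin{proof}
Suppose that $\B$ contains a nontrivial symmetric subcategory. By Deligne's
theorem it contains a subcategory $\E$ that is either $\Rep(G)$, Tannakian with
$G\ne1$, or super vector spaces. We have $\dim\B=\dim\E\cdot\dim\E'$. In the
first case $\dim\E'$ is divisible by $|G|$, by de-equivariantization. In the
second it is divisible by $2$, since tensoring with the odd line pairs off the
simple objects of $\E'$ \cite[Proposition 2.6]{ENO}. Either way the square of a
prime divides $\dim\B$, which is impossible.

Thus $\D\cap\D'$ is trivial for every fusion subcategory $\D$, and
$\B=\D\boxtimes\D'$ by M\"uger's theorem.
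\end{proof}

The next lemma holds for every modular category. It refines the congruence
between indicators and dimensions of invariant spaces used in the proofs of
Cauchy's theorem in \cite{KSZ,BNRW}.

\begin{lemma}\label{frob}
Let $\ell$ be a prime, and let $\mathcal O$ be the localization of $\ZZ[\zeta_N]$
at a prime $\mathfrak l$ above $\ell$. Let $k>1$ be a power of $\ell$ that is
divisible by the $\ell$-part of $N$ and congruent to $1$ modulo the remaining part.
\begin{enumerate}
\item[(i)] For $x\in\Gr(\B)\ot\mathcal O$, the matrix $s_\ell M_xs_\ell^{-1}$ has
entries in $\mathcal O$ and is congruent to $M_x^k$ modulo $\mathfrak l$.
\item[(ii)] For $p\ne\ell$, all matrices of $\rho_p$ have entries in $\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $k$-th power map is the identity on the residue field. Both sides are
therefore $\mathcal O$-linear in $x$ modulo $\mathfrak l$, and we may take $x=e_X$.
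The eigenvalues of the operator in Theorem~\ref{NS} are congruent to
$\theta_Y/\theta_Z$ modulo any prime above $\mathfrak l$. So
$st^kM_Xt^{-k}s^{-1}$ is integral and congruent to $t^{-1}M_X^kt$.

Let $t'$ and $\check t'$ be the products of the factors of $t$ and $\check t$ at
primes other than $\ell$. Then $st^k=t'^{-1}s_\ell\,\check t'^{-1}$. Since
$\check t'$ commutes with $M_X$ and $t'\equiv t$, we obtain (i).

(ii) Write $\check t_p=M_\kappa$; then $\kappa^k=\kappa$. If $\kappa$ is not
$\mathfrak l$-integral, choose $c\in\mathfrak l$ such that $x=c\kappa$ is integral and
nonzero modulo $\mathfrak l$. As $M_x$ commutes with $s_\ell$, part (i) gives
$M_x\equiv M_x^k=c^{k-1}M_x\equiv0$, a contradiction. Finally, $t_p$ and
$\check t_p$ generate the image of $\rho_p$.
\end{proof}

From now on $\B$ is square-free. Then $\sqrt p\,s$ is integral at $p$. By
Lemma~\ref{frob}(ii), {\em the matrix $R_p=\sqrt p\,s_p$ has algebraic integer
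entries}. The following statement is an analog of Brauer's theory of blocks of
defect one \cite{Br}.

\begin{lemma}\label{link}
If $(R_p)_{XY}$ and $(R_p)_{XZ}$ are roots of unity, then $(R_p)_{ZY}\ne0$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{frob} with $\ell=p$. Write $s=s_ps'$, where $s'$ and its inverse are
integral at $p$. Conjugating part (i) by $s'$, we see that
$s_p^{-1}\Lambda_xs_p$ is integral and that its $k$-th power is congruent to
$\Lambda_x$. Hence $\Lambda_x^kR_p\equiv R_p\Lambda_x$. The $(X,Z)$ entry shows that
$\omega_X\equiv\omega_Z$, so $r_X\equiv r_Z$ modulo $\mathfrak l$. The $(Y,Y)$ entries of
$s_p^{-1}\Lambda_xs_p$ for $x=r_X$ and $x=r_Z$ are therefore integral and congruent:
\[
\frac{|(R_p)_{XY}|^2}{p|s_{0X}|^2}\equiv\frac{|(R_p)_{ZY}|^2}{p|s_{0Z}|^2}.
\]
On the left the numerator is $1$ and the denominator is $\mathfrak l$-integral. So
both sides are units at $\mathfrak l$.
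\end{proof}

\begin{proposition}\label{level}
Let $\B$ be simple and square-free of rank $r>4$. Then the lift can be chosen so
that $N$ is odd and square-free, $t_3e_0=e_0$, and for each $p|N$ there is a
primitive $p$-th root of unity $\zeta_p$ such that all eigenvalues of $t_p$ have
the form $\zeta_p^{x^2}$. Moreover, $r\le N$.
\end{proposition}

\begin{proof}
Fix $p$, let $E$ be the set of eigenvalues of $t_p$, and put $v=R_pe_0$. If
$|E|=1$, then $\rho_p$ is a character, which we remove by twisting. Assume that
$|E|>1$.

The vector $se_0$ has no zero entries, and $ss_p^{-1}$ commutes with $t_p$. So $v$
has a nonzero component in every eigenspace of $t_p$. Also $\sum|v_X|^2=p$, and
each nonzero term is a totally positive algebraic integer. Thus $v$ has at most
$p$ nonzero entries, and if it has exactly $p$, they are roots of unity. In that
case $v_0\ne0$, by Lemma~\ref{link} with $Y=Z=0$. Finally, $\sigma_a(v)=\pm G_a^{-1}v$
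for $a\equiv1$ away from $p$, so the support of $v$ is stable under these $G_a$.

Let $p=2$. Then $v$ is supported on the unit and one other object $X$. So is
$\check t_2^{-1}e_0=t_2s_2t_2e_0$, and multiplication by this element has two
eigenvalues. Hence $e_0$ and $e_X$ span a subring, contradicting simplicity.

Let $p$ be odd. The set $E$ is stable under $\lambda\mapsto\lambda^{a^2}$ and
$|E|\le p$. If $|E|=p$, then $E$ consists of all $p$-th roots of unity, or $p=3$
and $E$ is one orbit of primitive ninth roots. In both cases
$\langle t_pv,v\rangle=\sum_{\lambda\in E}\lambda=0$. But
$\check t_p^{-1}=t_ps_pt_p$ gives $|\langle t_pv,v\rangle|=\sqrt p\,|v_0|\ne0$.
So $|E|<p$, and $E$ consists of $p$-th roots of unity. For $p=3$ we twist by a
cubic character to get $t_3e_0=e_0$.

It remains to exclude the case where $p\ge5$ and $E$ consists of all primitive
$p$-th roots. Then the support of $v$ consists of two Galois orbits of size
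$(p-1)/2$, and $|v_X|^2\ne1$ on one of them. Siegel's bound gives
$p\ge\frac52\cdot\frac{p-1}2$, so $p=5$. The vectors $\check t_5^{\,j}e_0$,
$1\le j\le4$, span a four-dimensional subalgebra of $V$. By \eqref{bruhat} they
are supported on the four objects in the support of $v$. These objects thus
form a fusion subcategory, which is again a contradiction.

The first column of $\sqrt N s=\prod R_p$ consists of nonzero algebraic integers
and has squared norm $N$. Hence $r\le N$.
\end{proof}

\section{The code of a square-free category}\label{code}

In Sections \ref{code} and \ref{standard}, $\B$ is simple, square-free, not
pointed, and of rank greater than $4$. We fix a lift as in
Proposition~\ref{level}, and let $\pi$ be the set of primes dividing $N$.

\subsection{The involutions}

By Section~\ref{weil}, the irreducible constituents of $\rho_p$ are trivial,
$W_p^+$ or $W_p^-$. Let $\gamma_p$ act by $1$ on the $W_p^+$-isotypic part of $V$
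and by $-1$ on its complement. It commutes with $\rho$. On the $t_p$-fixed
subspace, $\gamma_p=-G_a$, where $a$ is a nonresidue modulo $p$ and $1$ modulo
$N/p$. On the other eigenspaces of $t_p$ it equals $(\frac{-1}p)\rho_p(-1)$. So
the $\gamma_p$ are commuting signed permutations.

\begin{lemma}\label{neighbor}
Let $\lambda,\mu$ be eigenvalues of $t_p$, exactly one of which is $1$. Let
$t_pe_X=\lambda e_X$, and let $f$ be the component of $g_ps_pe_X$ in the
$\mu$-eigenspace.
\begin{enumerate}
\item[(i)] If $\gamma_pe_X\ne\pm e_X$, then $f=\pm e_Y$ for some $Y$.
\item[(ii)] If $\gamma_pe_X=e_X$, then $f=\pm(e_Y+\gamma_pe_Y)$ for some $Y$ with
$\gamma_pe_Y\ne\pm e_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $W_p^+$ has both eigenvalues. So $f$ is obtained from the $W_p^+$-component
of $e_X$ by replacing $\delta_0$ with $\sqrt2\delta_x^+$, or $\delta_x^+$ with
$\sqrt2\delta_0$. Thus $\gamma_pf=f$, and $\|f\|^2$ is $1$ in case (i) and $2$ in
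case (ii).

For $a\equiv1$ modulo $N/p$, the automorphism $\sigma_a$ multiplies the relevant
entries of $s_p$ by $(\frac ap)$, because $G_a$ acts on $\delta_0$ by this sign and
$s_p$ is symmetric. So the entries of $f$ are rational integers. This proves (i),
and gives $f=\pm e_Y\pm e_Z$ in case (ii). If $\gamma_p$ fixed $e_Y$ and $e_Z$, they
would be orthogonal vectors in one $t_p$-eigenspace of the $W_p^+$-isotypic part.
Then $(s_p)_{ZY}=0$, contradicting Lemma~\ref{link}.
\end{proof}

\subsection{Flats and units}

Let $\pi_0$ be the set of $p\in\pi$ with $t_pe_0\ne e_0$; note that $3\notin\pi_0$.
Call the other primes of $\pi$ {\em regular}. For $p\in\pi_0$ normalize $\zeta_p$ by
$t_pe_0=\zeta_pe_0$, and put $\eta_p=\zeta_p^{-2}$. Define
\[
\begin{array}{lll}
\xi_p^\pm=\delta_1^\pm,& c_p^\pm=\eta_p\pm\eta_p^{-1}&\text{ for }p\in\pi_0,\\[2pt]
\xi_p^+=\delta_0,\ \ \xi_p^-=\mathbf 1,& c_p^+=1,\ \ c_p^-=g_p&\text{ for }p\text{ regular}.
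\end{array}
\]
Then $\langle S\xi_p^\pm,\xi_p^\pm\rangle=c_p^\pm/g_p$. For $\chi\subset\pi$, a
superscript $\chi$ on $\xi_p$ or $c_p$ means $-$ if $p\in\chi$ and $+$ otherwise.

Label the joint eigenspaces of the $\gamma_p$ by the sets
$\chi=\{p:\gamma_p=-1\}$. Since the $\gamma_p$ are signed permutations, the
labels that occur in $e_0$ form a coset $\A$ of a code $\C\subset\FF_2^\pi$, and
the components have equal norms:
\begin{equation}\label{unit}
e_0=|\A|^{-1/2}\sum_{\chi\in\A}\Bigl(\bigotimes_{p}\xi_p^\chi\Bigr)\ot v_\chi .
\end{equation}
Here the $v_\chi$ are unit vectors in the multiplicity spaces. We call $\C$ the
{\em code of} $\B$.

The element $\rho_p(-1)$ has opposite signs on $\xi_p^+$ and $\xi_p^-$ exactly when
$c_p^-/c_p^+$ is purely imaginary. Since $\rho(-1)e_0=\pm e_0$, we get the
{\em parity condition}: every word of $\C$ contains an even number of such primes.

\begin{definition}
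If $F\subset\A$ is a coset of a subcode, let $\supp F$ be the union of the words of
that subcode. For $p\in\supp F$ put $F/p=\{\chi\in F:p\notin\chi\}$. A {\em flat}
is a coset obtained from $\A$ by a sequence of such steps. Its
{\em weight enumerator} is
\[
u_F=\frac1{|F|}\sum_{\chi\in F}\ \prod_{p\in\supp F}c_p^\chi .
\]
\end{definition}

For each $Z\subset\pi$, some coset of $\C(Z)$ is a flat: apply the steps at primes
outside $Z$ for as long as possible.

\begin{proposition}\label{units}
For every flat $F$, the number $u_F$ is an algebraic unit. All conjugates of
$u_F$ and of $u_F^2/\sigma_2(u_F)$ have absolute value at most $N^4$. If $F=\A$ and
$\supp F=\pi$, the latter have absolute value at most $N$.
\end{proposition}

\begin{proof}
Start with the unit object, and apply Lemma~\ref{neighbor}(i) at each prime $p$
used to reach $F$. Each step discards the terms of \eqref{unit} with $p\in\chi$,
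interchanges $\delta_0$ and $\delta_1^+$ in the $p$-th factor, and multiplies by
$\sqrt2$. We arrive at a simple object $X$. Since
$\langle S\delta_0,\delta_1^+\rangle=\langle S\delta_1^+,\delta_0\rangle=\sqrt2/g_p$, we get
\begin{equation}\label{entry}
s_{0X}=\pm g_N^{-1}\,y\,u_F ,
\end{equation}
where $y$ is a product of numbers $c_p^\pm$ over distinct primes outside $\supp F$.
Note that $c_p^+$ is a unit and that $c_p^-$ divides $g_p$.

Let $\nu$ be a valuation with $\nu(\ell)=1$ for a prime $\ell$. If
$\ell\notin\supp F$, then $\nu(u_F)$ is an integer, as $u_F$ lies in a field
unramified at $\ell$. Both $\nu(s_{0X})$ and $\nu(y/g_N)$ lie in $[-1/2,0]$, so
$\nu(u_F)=0$. If $\ell\in\supp F$, then $\nu(c_\ell^-)>0$. So $u_F$ is congruent
to $u_{F/\ell}$ times a number of valuation $0$, and $\nu(u_F)=0$ by induction
on $|F|$.

In every embedding $N^{-1}\le|y|\le N$, and $y=1$ in the last case of the
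statement. The bounds follow from \eqref{entry}, $|s_{0X}|\le1$,
Corollary~\ref{theta} and $r\le N$.
\end{proof}

\subsection{Connectedness}

\begin{proposition}\label{connected}
No regular prime $p$ satisfies $\gamma_pe_0=\pm e_0$. The code $\C$ is connected.
\end{proposition}

\begin{proof}
Let $p$ be regular. If $\gamma_pe_0=-e_0$, then $\rho_p$ fixes $e_0$ and $se_0$, so
$t_p=1$, which is false. Suppose that $\gamma_pe_0=e_0$. Then
$G=(\frac{-1}p)\rho_p(-1)$ fixes $e_0$. It therefore acts on all character values
by one Galois automorphism, and so it is an automorphism of the ring $\Gr(\B)$.
Its signs define a $\ZZ/2$-grading, which is trivial by simplicity. So the vector
of Lemma~\ref{neighbor}(ii) for $X=0$ is $f=\pm(e_Y+e_Z)$. It is obtained from
$e_0$ by replacing $\delta_0$ with $\delta_x+\delta_{-x}$. Each coordinate of $sf$ is
thus the coordinate of $se_0$ times a sum of two roots of unity, and
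$|\omega_U(f)|\le2$ for all $U$. The Frobenius-Perron character shows that $Y$ is
invertible. Then $\B$ is pointed, a contradiction.

Now suppose that $\C=\C(\pi')\oplus\C(\pi'')$, with corresponding factorization
$N=N'N''$. Call $X$ {\em split} if $s_{0X}$ is a product of an element of
$\QQ(\zeta_{N'})$ and an element of $\QQ(\zeta_{N''})$. By \eqref{unit} the unit
object is split, and so are its Galois conjugates. We claim that every $X$ is
split. Use induction on the number of primes $p$ for which $t_p$ fixes exactly
one of $e_X$ and $e_0$.

If there are none, we may assume after a Galois conjugation that
$\theta_X=\theta_0$. The component of $se_0$ in this eigenspace of $t$ is a
combination of the terms of \eqref{unit}. So it is supported on Galois
conjugates of the unit, and $X$ is one of them.

Otherwise let $p$ be such a prime. Only the $W_p^+$-component of $e_X$ pairs with
$se_0$, so this component is nonzero. Apply Lemma~\ref{neighbor} to $X$, with $\mu$
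the eigenvalue of $t_p$ on $e_0$. Then $s_{0X}$ equals $\langle sf,e_0\rangle$ times
an element of $\QQ(\zeta_p)$. Up to sign, $\langle sf,e_0\rangle$ is $s_{0Y}$ or
$s_{0Y}\pm\sigma_a(s_{0Y})$ with $a\equiv1$ modulo $N/p$. As $Y$ is split, so is $X$.

Let $a\equiv1$ modulo $N''$ and $b\equiv1$ modulo $N'$. We have
$\omega_X(G_ae_0)=\sigma_a(s_{0X})/s_{0X}$. Since all $X$ are split, it follows that
$(G_ae_0)(G_be_0)=G_{ab}e_0$ in $\Gr(\B)$. The twists of these three simple objects
multiply in the same way. So the objects $\pm G_ae_0$ and $\pm G_be_0$ centralize
each other. We can choose both to be nontrivial: a regular prime moves the unit
object by the first paragraph, and a prime $p\in\pi_0$ changes its twist because
$p\ge5$. This is impossible in a simple modular category.
\end{proof}

\section{The two standard codes}\label{standard}

\begin{lemma}\label{orbit}
Suppose that $V$ contains a copy of $W_m^\pm$ in which $\delta_x^\pm$ is a multiple
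of a simple object for some $x\in(\ZZ/m)^\times$. Then the same holds for all
$x\ne0$.
\end{lemma}

\begin{proof}
The $G_a$ give all units $x$. If $x$ is nonzero modulo $p$ and modulo another
prime, then $\gamma_p\delta_x^\pm\ne\pm\delta_x^\pm$, and Lemma~\ref{neighbor}(i)
replaces the $p$-component of $x$ by $0$.
\end{proof}

In the identifications below, the simple objects are first matched with the
vectors of Definition~\ref{types} up to scalars of absolute value $1$. These
scalars are signs, because $s$ and the model matrix are both symmetric and
$s_{0X}\ne0$.

\begin{proposition}\label{AD-type}
If $\pi\subset\pi_0\cup\{3\}$ and $\C$ consists of all subsets of even size, then
$\B$ has type $A_N$ or $D_N$.
\end{proposition}

\begin{proof}
If $3\in\pi$, twist the lift by the cubic character that turns the nontrivial
eigenvalue of $t_3$ into $1$. This does not change $\gamma_3$, and
Lemma~\ref{neighbor} remains valid. Now $t_pe_0\ne e_0$ for all $p\in\pi$, and $\A$
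consists of all odd or of all even subsets. By \eqref{unit}, $e_0$ is the vector
$\delta_1^\mp$ in a copy of $W_N^\mp$. By Lemma~\ref{orbit}, all $\delta_x^\mp$ are
multiples of simple objects. In the odd case there are no other objects, since
$se_0$ has no zero entries.

In the even case apply Lemma~\ref{neighbor}(ii) to $\delta_x^+$ with $x$ of prime
order. It shows that $\delta_0$ is supported equally on two more objects, and again
there are no others. The orthogonal complement of $W_N^+$ is a line fixed by $t$,
hence the trivial representation.
\end{proof}

\begin{lemma}\label{pure}
\begin{enumerate}
\item[(i)] Let $F=\{\chi,\chi'\}$ be a flat whose support consists of regular primes.
Let $a$ and $b$ be the products of the primes in $\chi\setminus\chi'$ and
$\chi'\setminus\chi$. Then $|a-b|=4$.
\item[(ii)] Distinct minimal words consisting of regular primes are disjoint.
\end{enumerate}
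\end{lemma}

\begin{proof}
(i) The unit $u_F=(g_a+g_b)/2$ is conjugate to $\pm(g_a-g_b)/2$. By the parity
condition, the product of the two is $\pm(a-b)/4$.

(ii) Suppose that two such words $K,K'$ meet, and choose them with $Z=K\cup K'$
minimal. Then $\dim\C(Z)=2$. Indeed, otherwise for $p\in K'\setminus K$ the code
$\C(Z\setminus p)$ has a minimal word other than $K$. It is not contained in $K'$,
so it meets $K$, and the union is smaller.

Take a flat $\{\chi_1,\dots,\chi_4\}$ with support $Z$. Each prime of $Z$ is absent
from exactly two of the $\chi_i$. Let $\ell_{ij}$ be the product of the primes of $Z$
absent from $\chi_i$ and $\chi_j$, and join $i$ to $j$ if $\ell_{ij}>1$. The sets
$K\cap K'$, $K\setminus K'$ and $K'\setminus K$ are nonempty. So this graph contains
an edge from each of the three perfect matchings of $\{1,2,3,4\}$, and hence a
triangle or a star with three edges.

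If $\ell_{ij}>1$, then $\{\chi_i,\chi_j\}$ is a flat, and (i) gives
$|\ell_{ik}\ell_{il}-\ell_{jk}\ell_{jl}|=4$. With $m_i=\prod_j\ell_{ij}$ this reads
$m_i-m_j=\pm4\ell_{ij}$. A triangle is impossible, since a signed sum of three odd
numbers is not zero. So the graph is exactly a star, say with center $1$. The edge
$12$ then gives $\ell_{13}\ell_{14}=5$, although both factors exceed $1$.
\end{proof}

\begin{proposition}\label{H-type}
If $\pi_0=\emptyset$, then $\B$ has type $H_m$ for some $m$.
\end{proposition}

\begin{proof}
By Proposition~\ref{connected} and Lemma~\ref{pure}, $\C=\{\emptyset,\pi\}$ and
$N=ab$ with $|a-b|=4$. By \eqref{unit}, $e_0=(\delta_0+\delta_0')/\sqrt2$, where
$\delta_0$ and $\delta_0'$ generate $\bigotimes_{p|a}W_p^+$ and $\bigotimes_{p|b}W_p^+$.
The vector $se_0$ has no zero entries. It follows that the $t$-fixed space is
spanned by $\delta_0$ and $\delta_0'$, which are supported on two objects, and that
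the order of every twist divides $a$ or $b$.

Assume that $a>1$. For $p|a$ and $q|b$, the sum of the nontrivial eigenspaces of
$t_p$ is stable under $\rho_q$ and fixed by $t_q$. So $\rho_q$ is trivial on it. Let
$X$ have a twist of order $k>1$ dividing $a$. Then $g_as_{0X}$ is an entry of
$\prod_{p|a}g_ps_p$, so it is integral. It is rational, because the $G_c$ act on
$\delta_0$ by the Jacobi symbol. As $s_{0X}^{-1}$ is integral and $a$ is square-free,
$g_as_{0X}=\pm1$. Comparing with the norm of the component of $se_0$, we find that
this eigenspace of $t$ has dimension $2^{j-1}$, where $j$ is the number of prime
factors of $k$.

Take $k=a$. Every copy of $\bigotimes_{p|a}W_p^+$ contains a $t$-fixed vector, so
there is only one copy. Hence the vectors in our eigenspace that are fixed by all
$\gamma_p$, $p|a$, form a line. It is spanned by the component of $se_0$, which has
full support. So the $\gamma_p$ permute the $2^{j-1}$ objects transitively, and
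$e_X$ is fixed by exactly one nontrivial product $\prod_{p\in J}\gamma_p$.

If some $p|a$ is not in $J$, then $e_X$ has a component in
$W_p^-\ot\bigotimes_{q|(a/p)}W_q^+$. This gives a second eigenvector for an eigenvalue
of order $p$, which is impossible. So $J$ contains all $p|a$, and $e_X$ is a vector
$\delta_x^+$ in a copy of $W_a^+$. Now apply Lemma~\ref{orbit}, and argue in the same
way for $b$.
\end{proof}

\section{Estimates for cyclotomic units}\label{estimates}

\begin{lemma}\label{key}
Let $N$ be odd and square-free, let $m>1$ divide $N$, and let $\eta$ be a primitive
$m$-th root of unity. Let $z,z'\in\ZZ[\zeta_{N/m}]$ satisfy $|z|=|z'|$ in all
embeddings. Suppose that $u=z\eta+z'\eta^{-1}$ is a unit, and that all conjugates of
$u$ and $u^2/\sigma_2(u)$ have absolute value at most $N^4$. Then
\[
\varphi(m)\,\EE\log|z|=O(\log N).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_2$, $h=\EE\log|z|$ and $\lambda=-z'/z$. If $\lambda$ is a root of
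unity, then $z$ divides $u$ and $h=0$. So assume that it is not. Then $h\ge c_0$ by
\eqref{AD}, and $\Delta=\lambda^2-\sigma(\lambda)\ne0$. We have
\begin{equation}\label{solve}
z(\eta^2-\eta^{-2})=u\eta-u'\eta^{-1},
\end{equation}
where $u'$ is a conjugate of $u$. Hence $z$ and $z^2\sigma(z)\Delta$ are nonzero
algebraic integers with conjugates of size $N^{O(1)}$. By Section~\ref{heights},
$\EE\bigl|\log|z|\bigr|$ and $\EE\bigl|\log|\Delta|\bigr|$ are $O(\log N)$.

Fix an embedding of $\QQ(\zeta_{N/m})$. Choose its extension to $\QQ(\zeta_N)$ so as
to minimize $\delta=|\eta^4-\sigma(\lambda)|$. Then
\[
|\sigma(u)|=|\sigma(z)|\,\delta,\qquad
|u|=|z|\,|\eta^2-\lambda|\ge\tfrac12|z|\,|\eta^4-\lambda^2|\ge\tfrac12|z|(|\Delta|-\delta).
\]
Since $|u|^2\le N^4|\sigma(u)|$, either $\delta\ge|\Delta|/2$ or
$\delta\ge|z\Delta|^2/(16N^4|\sigma(z)|)$. Thus $\EE\log\delta\ge-O(\log N)$.

The product of $|\sigma(u)|$ over all extensions of the embedding is
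$|\sigma(z)|^{\varphi(m)}|\Phi_m(w)|$, where $w=\sigma(\lambda)$ and $\Phi_m$ is the
cyclotomic polynomial. Let the $m$-th root of unity nearest to $w$ have order $e$ and
angular distance $\varepsilon$ from $w$. For $d|m$, the number $|w^d-1|$ is within a
factor $m$ of $\varepsilon$ if $e|d$, and within a factor $m$ of $1$ otherwise. In
$\Phi_m(w)=\prod_{d|m}(w^d-1)^{\mu(m/d)}$ the total exponent of $\varepsilon$ is $1$ if
$e=m$ and $0$ otherwise. Therefore $|\Phi_m(w)|\ge\frac12\delta\,m^{-\tau(m)}$, where
$\tau(m)$ is the number of divisors of $m$. Since $u$ is a unit, averaging the
logarithms gives
\[
0\ge\varphi(m)h-O(\log N)-\tau(m)\log m .
\]
Finally, $\tau(m)\log m\le\frac12c_0\varphi(m)+O(1)$.
\end{proof}

\begin{lemma}\label{indep}
Let $(z_i,z_i')$, $1\le i\le n$, be pairs of nonzero integers in cyclotomic fields of
pairwise coprime conductors. If no $z_i/z_i'$ is a root of unity, then
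\[
\EE\log\max\Bigl(\prod|z_i|,\prod|z_i'|\Bigr)\gg\sqrt n .
\]
\end{lemma}

\begin{proof}
Under a random embedding the variables $Y_i=\log|z_i/z_i'|$ are independent. Put
$a_i=\frac12\EE\log|z_iz_i'|$ and $Y_i^\circ=Y_i-\EE Y_i$. Then $|\EE Y_i|\le2a_i$, so
\eqref{AD} gives $2a_i+\frac12\EE|Y_i^\circ|\ge c_0$. The quantity to be estimated is
\[
\sum a_i+\tfrac12\EE\Bigl|\sum Y_i\Bigr|\ \ge\ \sum a_i+\tfrac14\EE\Bigl|\sum Y_i^\circ\Bigr| .
\]
By the Marcinkiewicz-Zygmund inequality,
$\EE|\sum Y_i^\circ|\gg(\sum(\EE|Y_i^\circ|)^2)^{1/2}$. Either half of the $a_i$ are at
least $c_0/4$, or half of the $\EE|Y_i^\circ|$ are at least $c_0$. The claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The first assertion is Proposition~\ref{product}. There are finitely many modular
categories of each rank \cite{BNRW}, and $r\le N$. So by Propositions \ref{AD-type}
and \ref{H-type}, it suffices to rule out a sequence of categories as in
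Section~\ref{code} for which $N\to\infty$, $\pi_0\ne\emptyset$, and the hypothesis of
Proposition~\ref{AD-type} fails. We pass to subsequences freely.

For $K\subset\pi$ let $\reg(K)$ be the product of the regular primes in $K$. Put
$N_1=\reg(\pi)$ and $N_0=N/N_1$.

\begin{lemma}\label{heavy}
Each $p\in\pi_0$ lies in a minimal word $K$ with
$\log\reg(K)\ge\frac{\log N_1}{8|\pi_0|}$, provided that $|\pi|>1$.
\end{lemma}

\begin{proof}
Give a regular prime $q$ the weight $\log q$. Let $K_1,\dots,K_n$ be the minimal words
consisting of regular primes. They are disjoint by Lemma~\ref{pure}. Since $\C$ is
connected, some word {\em cuts} $K_i$, that is, meets it in a nonempty proper subset.
So a random word cuts $K_i$ with probability at least $1/2$. It contains a given prime
with probability $1/2$. Hence there is a word $c$ for which the $K_i$ that it cuts,
together with its primes outside $\bigcup K_i$, have total weight at least
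$\frac12\log N_1$.

By adding words $K_i$ to $c$, we arrange that it contains at least half the weight of
each $K_i$ that it cuts, and misses the other $K_i$. Now $c$ has weight at least
$\frac14\log N_1$ and contains no $K_i$. So it is a union of at most $|\pi_0|$ minimal
words. Apply Lehman's theorem to the heaviest one.
\end{proof}

\subsection{The case of unbounded $N_0$}

Let $N_0\to\infty$. For $p,q\in\pi_0$ write $p\sim q$ if $p=q$ or $\{p,q\}\in\C$. This
is an equivalence relation. Identify a class with the product $m$ of its primes, and
put $\eta_m=\prod_{p|m}\eta_p$ and $c_m^\pm=\eta_m\pm\eta_m^{-1}$. The average of
$\prod_{p|m}c_p^\chi$ over the even subsets $\chi$ of the class is $c_m^+$, and over the
odd subsets it is $c_m^-$.

We may therefore merge each class into one coordinate, recording only the parity of a
word on it. This gives a connected code $\bar\C$, whose coordinates are the classes
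and the regular primes. The parity condition still holds, and no word consists of two
classes. For flats whose support is a union of coordinates, $u_F$ is given by the
same formula in the new coordinates. For a set $L$ of coordinates and $\chi\in\A$, let
$P_L$ be the product of the $c_j^\chi$ over $j\in L$, and let $P_L'$ be the product with
all superscripts reversed. Since $c_j^+\equiv c_j^-$ modulo $2$, the numbers
$(P_L\pm P_L')/2$ are algebraic integers.

\begin{lemma}\label{torsion}
Let $L$ be nonempty. If $\lambda=(P_L+P_L')/(P_L-P_L')$ is a root of unity, then $L$ is a
single class or $L=\{3\}$.
\end{lemma}

\begin{proof}
For each $j\in L$, some Galois automorphism acting only at the primes of $j$ negates
$P_L'/P_L$. So $\lambda$ is defined, is not $0$ or $\pm1$, and is inverted by this
automorphism. If $\lambda$ is a root of unity, its odd order part can thus involve only
primes of $j$. Hence $|L|=1$. If $L$ is a regular prime, then $\lambda$ lies in a
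quadratic field of odd conductor, and the prime is $3$.
\end{proof}

Choose a class $m$ with $\varphi(m)$ maximal. For a flat $F$ in the new coordinates
whose support contains $m$, write
\[
u_F=c_m^+\alpha+c_m^-\beta=z\eta_m+z'\eta_m^{-1},\qquad z=\alpha+\beta,\quad z'=\alpha-\beta .
\]
By the parity condition, $\alpha\bar\beta$ is purely imaginary. So
$|z|^2=|z'|^2=|\alpha|^2+|\beta|^2$ in every embedding. The numbers $z,z'$ are integral away
from $2$ by definition, and at $2$ by \eqref{solve} and its conjugate. Put
$h(F)=\EE\log|z|$. By Proposition~\ref{units} and Lemma~\ref{key},
\begin{equation}\label{hbound}
\varphi(m)\,h(F)=O(\log N).
\end{equation}
If the support of $F$ is a minimal word $K=\{m\}\sqcup L$ of $\bar\C$, then $\alpha$ and
$\beta$ are $P_L/2$ and $P_L'/2$ in some order. So
$|z|\ge\frac12\max(|P_L|,|P_L'|)$. The inequality $\max(x,y)\ge\sqrt{xy}$ and
Lemma~\ref{indep} give, respectively,
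\begin{equation}\label{hword}
h(F)+\log2\ge\tfrac14\log\reg(K),\qquad h(F)+\log2\gg\sqrt{|L|} .
\end{equation}

{\em Step 1: $h(F)$ is bounded.} Let $p$ be the largest prime in $\pi_0$. Then
$\varphi(m)\ge p-1\to\infty$. By Chebyshev's estimates, $|\pi_0|=o(\varphi(m))$ and
$\log N_0=O(\varphi(m))$. Apply Lemma~\ref{heavy} to a prime of $m$. If $N_1>1$, the word
obtained gives a minimal word of $\bar\C$ through $m$. Then \eqref{hbound} and
\eqref{hword} yield
\[
\varphi(m)\Bigl(\frac{\log N_1}{32|\pi_0|}-\log2\Bigr)\le O(\log N_0+\log N_1).
\]
Hence $\log N_1=O(|\pi_0|)$ and $\log N=O(\varphi(m))$. By \eqref{hbound}, $h(F)=O(1)$ for
all our flats. By \eqref{hword}, the minimal words of $\bar\C$ through $m$ have size at
most a constant $k$, and all regular primes are bounded.

{\em Step 2: $\bar\C$ has bounded length.} Otherwise Lemma~\ref{sunflower} provides sets
$L_0\ni m,L_1,\dots,L_n$ with $n$ arbitrarily large. At most one petal is a single
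class, and at most one is $\{3\}$; discard these. Take a flat $F$ with support
$\bigcup L_i$ and an element $\chi\in F$. Put $z_i=(P_{L_i}+P_{L_i}')/2$ and
$z_i'=(P_{L_i}-P_{L_i}')/2$. Summing over the even unions of the $L_i$, we get
\[
u_F=\prod_{i\ge0}z_i+\prod_{i\ge0}z_i'
=\tfrac12P_{L_0}(Q+Q')+\tfrac12P_{L_0}'(Q-Q'),
\]
where $Q=\prod_{i\ge1}z_i$ and $Q'=\prod_{i\ge1}z_i'$. With $L=L_0\setminus\{m\}$, it follows
that
\[
|z|^2=|\alpha|^2+|\beta|^2\ge\tfrac12\min(|P_L|,|P_L'|)^2\,(|Q|^2+|Q'|^2).
\]
Each $c_j^\pm$ is an algebraic integer whose conjugates are all at most $2$ or all at
least $1$ in absolute value. So $\EE\log\min(|P_L|,|P_L'|)\ge-O(k)$. By Lemmas
\ref{torsion} and \ref{indep}, $h(F)\to\infty$ as $n\to\infty$. This contradicts Step 1.

{\em Step 3.} Every class is at most $\varphi(m)^2$, so now $\log N=O(\log\varphi(m))$. By
\eqref{hbound}, $h(F)<c_0$ for large $N$. For a minimal word $\{m\}\sqcup L$, the ratio
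$z/z'$ is then a root of unity by \eqref{AD}. By Lemma~\ref{torsion}, $L=\{3\}$. So the
only coordinates of $\bar\C$ are $m$ and possibly $3$. By connectedness and the parity
condition, $\C$ consists of all even subsets of $\pi$. This is the hypothesis of
Proposition~\ref{AD-type}, a contradiction.

\subsection{The case of fixed $N_0\ne5$}

Here $\pi_0$ contains a prime $p\ge7$. Let $K$ be a minimal word containing $p$. A flat
with support $K$ has $u_F=(Pg_a+P'g_b)/2$, where $ab=\reg(K)$ and $P,P'$ belong to a fixed
finite subset of $\ZZ[\zeta_{N_0}]$. The automorphism $\eta_p\mapsto\eta_p^{-1}$ shows that
$(P^2g_a^2-P'^2g_b^2)/4$ is a unit.

The number $(P'/P)^2$ is $(c_p^-/c_p^+)^{\pm2}$ times a number fixed by the Galois group at
$p$. So its degree is at least $(p-1)/2\ge3$. Taking the norm, we obtain one of finitely
many Thue equations for the integers $g_a^2=\pm a$ and $g_b^2=\pm b$. By Thue's theorem,
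$\reg(K)$ is bounded. Every regular prime lies in such a word, so $N$ is bounded, a
contradiction.

\subsection{The case $N_0=5$}

Let $\{\chi,\chi'\}$ be a flat with $5\in\chi'\setminus\chi$. Let $a$ and $b$ be the products
of the regular primes in $\chi\setminus\chi'$ and $\chi'\setminus\chi$; we say that $(a,b)$
{\em occurs}. By the parity condition, the absolute values of the conjugates of its
weight enumerator are
\begin{equation}\label{five}
|\sqrt a\cos\phi\pm\sqrt b\sin\phi|,\qquad\phi=\pi/5,\ 2\pi/5
\end{equation}
(in this display $\pi$ is the number). Their product is $1$. Hence, when $ab$ is large,
\begin{equation}\label{approx}
a/b=\kappa\,\bigl(1+O(1/ab)\bigr)\quad\text{with }\kappa\in\{5-2\sqrt5,\ 5+2\sqrt5\}.
\end{equation}
By Lemma~\ref{heavy} there is a minimal word $K\ni5$ with $R=\reg(K)\to\infty$.

Suppose first that $K$ is the only nonempty word. Then $K=\pi$ and $N=5R$. One of the
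numbers \eqref{five} is $\asymp R^{-3/4}$, and the other three are $\asymp R^{1/4}$. Since
$\sigma_2$ interchanges the two values of $\phi$, some conjugate of $u_\A^2/\sigma_2(u_\A)$
is $\asymp R^{5/4}$. This contradicts the bound $N$ in Proposition~\ref{units}.

Otherwise there is a minimal word $K_1$ not containing $5$. By Lemma~\ref{pure}, the words
not containing $5$ are spanned by disjoint minimal words. So $K$ cuts $K_1$, by
connectedness, and $\C(K\cup K_1)$ is spanned by $K$ and $K_1$. Take a flat $F$ for this
code and $\chi\in F$ with $5\notin\chi$. Factor
\[
\reg(K\setminus K_1)=a_0b_0,\qquad\reg(K\cap K_1)=xz,\qquad\reg(K_1\setminus K)=yw,
\]
where $a_0,x,y$ collect the primes lying in $\chi$. Then $xz>1$ and $yw>1$. The flat $F/5$
gives $|xy-zw|=4$. The flats $F/q$, for $q$ dividing $w$, $y$, $z$ or $x$, show that the
following pairs occur:
\[
\begin{array}{ll}
(a_0x,b_0z)\ \text{ if }w>1,\qquad&(a_0z,b_0x)\ \text{ if }y>1,\\
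(a_0y,b_0w)\ \text{ if }z>1,&(a_0w,b_0y)\ \text{ if }x>1 .
\end{array}
\]

Suppose that $y,w>1$. Apply \eqref{approx} to the first row, with constants
$\kappa_1,\kappa_2$. Then $a_0/b_0$ is within $O(1/R)$ of the quadratic irrational
$\sqrt{\kappa_1\kappa_2}$, so $a_0b_0\gg R$ by Liouville's inequality. Thus $xz$ is bounded.
But $x/z\ne1$ tends to $\sqrt{\kappa_1/\kappa_2}$, which is $1$ or irrational. This is
impossible.

Replacing $\chi$ by $\chi+K_1$ if necessary, we may now assume that $y=1$ and $w>1$. Then
$x=zw\pm4$. If $x=1$, then $z>1$ and $zw=5$, which is impossible. If $x,z>1$, the argument
just given, applied to the second row, bounds $a_0b_0w$. Then $z\to\infty$, and
$a_0x/(b_0z)$ tends to a rational number, contradicting \eqref{approx}.

Finally let $z=1$. Then $x=w\pm4$, and both $(a_0x,b_0)$ and $(a_0w,b_0)$ occur. The ratio
$x/w$ lies in $[1/5,5]$, whereas the ratio of the two values of $\kappa$ exceeds $17$. So
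both pairs have the same $\kappa$, and \eqref{approx} gives $4/w=O(1/R)$. But
$R\asymp(a_0x)^2\gg w^2$. Hence $R$ is bounded, a contradiction.

This completes the proof of Theorem~\ref{main}. \qed

\section{Applications}\label{appl}

\subsection{Large primes}

\begin{corollary}
There is an absolute constant $p_0$ with the following property. If $\dim\B$ divides a
product of distinct primes greater than $p_0$, then the modular category $\B$ is a product
of a pointed category and categories of types $A_m$, $D_m$ and $H_m$.
\end{corollary}

\begin{proof}
The dimension of a nontrivial square-free modular category is not a unit: otherwise the
$s_{0X}$ would be nonzero algebraic integers with $\sum|s_{0X}|^2=1$, so the rank would be
$1$. Take $p_0$ larger than every prime below a divisor of the dimension of an exception.
\end{proof}

\subsection{Braided categories}

The following is a counterpart of solvability in which the dimension may be irrational.

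\begin{corollary}
Let $\D$ be a spherical braided fusion category whose global dimension divides an odd
square-free integer. Then $\D$ is obtained by successive equivariantizations by cyclic
groups of prime order from a product of categories listed in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
De-equivariantize by the maximal Tannakian subcategory $\Rep(G)$ of the M\"uger center.
The dimension is divided by $|G|$, so $|G|$ is odd and square-free. Thus $G$ is solvable
and the twist is trivial on $\Rep(G)$. The resulting category cannot be slightly
degenerate, since its dimension would be even by \cite[Proposition 2.6]{ENO}. So it is a
square-free modular category.
\end{proof}

\subsection{Exceptions}

\begin{example}\label{eleven}
For $(a,b)=(7,1)$ the product of the four numbers \eqref{five} is $1$. So the code
$\{\emptyset,\{5,7\}\}$ with $\pi_0=\{5\}$ passes the unit test, although it belongs to none
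of the three series. By \eqref{entry} it predicts $N=35$ and a dimension approximately equal
to $1964.6$. Modular data of rank $11$ with this dimension appear in the tables of Ng,
Rowell and Wen \cite{NRW}. So one should not expect the list of exceptions to be empty.
\end{example}

\section{Relation with previous results}\label{relation}

1. Fusion categories of integer Frobenius-Perron dimension $pq$ were classified in
\cite{EGO}, and integral ones of dimension $pqr$ were shown to be group-theoretical in
\cite[Theorem 9.2]{ENO}. Recently Etingof and Nikshych \cite{EN} proved that all finite
tensor categories of dimension $pq$ are semisimple. Braided categories of square-free and
almost square-free integer dimension are studied in \cite{DN,BD}. A modular category of
square-free integer Frobenius-Perron dimension is pointed, so the three series of
Theorem~\ref{main} do not appear in that setting.

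2. Without integrality of Frobenius-Perron dimensions, classifications are known for
special values of the global dimension, such as a prime \cite{MSY} or, for premodular
categories, twice a prime \cite{Yu}. Ng, Wang and Zhang \cite{NWZ} classified the modular
categories with transitive Galois action; they are products of categories of type $A_p$.
Their use of the representation theory of $\SL_2(\ZZ/N)$ is the closest precedent for
Section~\ref{local}. Theorem~\ref{main} allows any number of primes and Galois orbits.

3. The data of type $H_m$ are due to Evans and Gannon \cite{EG}, who realized them for small
$m$ and conjectured the general pattern. Grossman and Izumi \cite{GI} placed them in a
larger family built from pairs of metric groups, where the difference of the orders is
restricted by the integrality of the Verlinde formula. Those papers start from a given
form of the data. Here that form is derived from the dimension.

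\section{Questions}\label{questions}

We end with two questions.

{\bf Question 1.} What are the exceptions in Theorem~\ref{main}? In particular, do they all
have $|\pi_0|\le1$, as in Example~\ref{eleven}?

{\bf Question 2.} Is there a similar classification when the dimension divides the square
of a square-free integer? This would cover the centers of all spherical fusion categories
of square-free dimension, including the Haagerup categories.

\begin{thebibliography}{BNRW}

\bibitem[AD]{AD} F.~Amoroso, R.~Dvornicich,
\textit{A lower bound for the height in abelian extensions},
J. Number Theory \textbf{80} (2000), 260--272.

\bibitem[Br]{Br} R.~Brauer,
\textit{On groups whose order contains a prime number to the first power I},
Amer. J. Math. \textbf{64} (1942), 401--420.

\bibitem[BNRW]{BNRW} P.~Bruillard, S.-H.~Ng, E.~Rowell, Z.~Wang,
\textit{Rank-finiteness for modular categories},
J. Amer. Math. Soc. \textbf{29} (2016), 857--881.

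\bibitem[BD]{BD} S.~Burciu, J.~Dong,
\textit{On braided fusion categories of almost square-free dimension and pointed central
de-equivariantizations}, arXiv:2611.40729.

\bibitem[DLN]{DLN} C.~Dong, X.~Lin, S.-H.~Ng,
\textit{Congruence property in conformal field theory},
Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem[DN]{DN} J.~Dong, S.~Natale,
\textit{On the classification of almost square-free modular categories},
Algebr. Represent. Theory \textbf{21} (2018), 1353--1368.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{On braided fusion categories I}, Selecta Math. \textbf{16} (2010), 1--119.

\bibitem[EGO]{EGO} P.~Etingof, S.~Gelaki, V.~Ostrik,
\textit{Classification of fusion categories of dimension $pq$},
Int. Math. Res. Not. (2004), no. 57, 3041--3056.

\bibitem[EN]{EN} P.~Etingof, D.~Nikshych,
\textit{Tensor categories of Frobenius-Perron dimension $pq$}, arXiv:2612.48448.

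\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik,
\textit{Weakly group-theoretical and solvable fusion categories},
Adv. Math. \textbf{226} (2011), 176--205.

\bibitem[EG]{EG} D.~Evans, T.~Gannon,
\textit{Near-group fusion categories and their doubles},
Adv. Math. \textbf{255} (2014), 586--640.

\bibitem[GI]{GI} P.~Grossman, M.~Izumi,
\textit{Infinite families of potential modular data related to quadratic categories},
Comm. Math. Phys. \textbf{380} (2020), 1091--1150.

\bibitem[KSZ]{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu,
\textit{On higher Frobenius-Schur indicators},
Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.

\bibitem[MSY]{MSY} Y.~Meng, A.~Schopieray, Z.~Yu,
\textit{Fusion categories of prime global dimension}, arXiv:2612.46733.

\bibitem[Mu]{Mu} M.~M\"uger,
\textit{On the structure of modular categories},
Proc. London Math. Soc. \textbf{87} (2003), 291--308.

\bibitem[NRW]{NRW} S.-H.~Ng, E.~Rowell, X.-G.~Wen,
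\textit{Classification of modular data up to rank 12}, arXiv:2308.09670.

\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg,
\textit{Congruence subgroups and generalized Frobenius-Schur indicators},
Comm. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem[NWZ]{NWZ} S.-H.~Ng, Y.~Wang, Q.~Zhang,
\textit{Modular categories with transitive Galois actions},
Comm. Math. Phys. \textbf{390} (2022), 1271--1310.

\bibitem[Ox]{Ox} J.~Oxley, \textit{Matroid theory}, 2nd ed.,
Oxford University Press, 2011.

\bibitem[Si]{Si} C.~L.~Siegel,
\textit{The trace of totally positive and real algebraic integers},
Ann. of Math. \textbf{46} (1945), 302--312.

\bibitem[Yu]{Yu} Z.~Yu,
\textit{Pre-modular fusion categories of global dimension $2p$}, arXiv:2610.39318.

\end{thebibliography}

\end{document}
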